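\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gw}{\mathcal{G}_w}
\newcommand{\w}{\mathrm{width}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\DT}{\mathrm{DTIME}}
\newcommand{\kin}{\kappa_{\mathit{init}}}
\newcommand{\fs}[1]{\langle #1\rangle}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\trans}[1]{\xrightarrow{#1}}

\title{Approximating the Width of Non-deterministic Automata}
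\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The width of a non-deterministic automaton is the number of states that must be tracked simultaneously to build an accepting run on the fly. Kuperberg and Majumdar proved that computing it is EXPTIME-complete. We show that for every $\varepsilon\in(0,1)$ it is already EXPTIME-complete to distinguish $n$-state automata of width at most $n^\varepsilon$ from those of width at least $n-n^\varepsilon$, even for universal safety automata on two letters. The first margin cannot be reduced to $n^{o(1)}$, and neither can the second unless all of EXPTIME is decidable in subexponential space. We also prove, with no complexity assumption, that recognising width at most $k$ takes time $n^{\Theta(k)}$, even if the width is promised to be very large otherwise: at least $n^{1-\varepsilon}$ when $k$ is fixed, and at least $n-n^\beta$ when $k=n^\alpha$ and $\alpha<\beta<1$. Finally, we extend the $n^{O(k)}$ upper bound to B\"uchi automata, whose width problem is therefore EXPTIME-complete.
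\end{abstract}

\section{Introduction}

Non-determinism makes automata small, and algorithms that have to remove it pay an exponential price. It is therefore useful to know how much non-determinism a given automaton really needs. Good-for-games (GFG) automata \cite{HP06}, also called history-deterministic, need very little: their choices can be resolved without knowing the rest of the input. Kuperberg and Majumdar \cite{KM18,KM19} turned this property into a measure, the \emph{width}, which counts the states one has to keep in order to find an accepting run online. An NFA with $n$ states and width $k$ can be determinised in time $n^{O(k)}$, and inclusion in its language coincides with the $k$-pebble simulation of Etessami \cite{Ete02}.

The main theorem of \cite{KM19} states that deciding whether an NFA has width at most $k$ is EXPTIME-complete. This rules out an efficient exact computation. To choose between a bounded-width method and the powerset construction, however, a rough estimate would be enough. The reduction of \cite{KM19} does not exclude one, since it separates width $k$ from width greater than $k$ in automata for which $2k$ pebbles always suffice. It also gives no lower bound for fixed $k$.
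\medskip

We show that even the roughest estimates are as hard as the exact value. For every $\varepsilon\in(0,1)$, it is EXPTIME-complete to decide whether the width is at most $n^\varepsilon$ or at least $n-n^\varepsilon$ (Theorem~\ref{thm:main}). In particular, the width cannot be approximated within a factor $n^{1-\varepsilon}$, nor within an additive error $n/2-n^\varepsilon$, whereas a factor $n$ and an error $n/2$ are trivial. This holds for universal safety automata on two letters, and carries over to multipebble simulation.

The two margins $n^\varepsilon$ are essentially the best possible. For the lower one, this follows from the $n^{O(k)}$ algorithm. For the upper one, we give an algorithm that separates width at most $k$ from width at least $n-r$ in space $\binom{k+r}{k}$, up to a polynomial factor (Theorem~\ref{thm:space}).

Our reductions also determine the running time. For $k=n^\alpha$ and $\alpha<\beta<1$, separating width at most $k$ from width at least $n-n^\beta$ takes time $n^{\Omega(k)}$. A second construction treats smaller values of $k$, including constants: separating width at most $k$ from width at least $n^{1-\varepsilon}$ takes time $n^{\Omega(k)}$ (Theorem~\ref{thm:fixed}). Both bounds are unconditional. We do not know whether $n^{1-\varepsilon}$ can be replaced by $n-n^\varepsilon$ for constant $k$.

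For B\"uchi automata, \cite{KM19} obtained a doubly exponential upper bound and asked for a better one. We observe that known results, in particular the 2-token theorem of Lehtinen and Prakash \cite{LP25}, combine into an algorithm running in time $n^{O(k)}$ (Theorem~\ref{thm:omega}). This matches our lower bounds.
\medskip

To our knowledge, no hardness of approximation was known for the width. Exact multipebble simulation was shown EXPTIME-complete for B\"uchi automata by Clemente \cite{Cle12}, and for NFAs in \cite{KM19}. Hazard, Idir and Kuperberg \cite{HIK26} proved that it is EXPTIME-complete to decide whether some finite number of tokens suffices when tokens cannot be duplicated. This gives no gap for the width, as an automaton of width $2$ can defeat any number of such tokens. Baburin and Cotterell \cite{BC26} showed that the cost of the subset construction is PSPACE-hard to approximate. Outside automata theory, the pebbling number of a DAG is PSPACE-hard to approximate within an additive error $n^{1/3-\varepsilon}$ \cite{CLNV15,DL17}, and unconditional $n^{\Omega(k)}$ bounds are known for several exact $k$-pebble games \cite{AIK84,Ber13}.

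Our main reduction uses the sum-check protocol of Lund, Fortnow, Karloff and Nisan \cite{LFKN92}. It is applied layer by layer, as by Goldwasser, Kalai and Rothblum \cite{GKR15}, to an exponentially long computation, as in the refereed games of Feige and Kilian \cite{FK97}. The property of the protocol that we need is known as round-by-round soundness \cite{CCH19}. Our contribution is to replace its random challenges by vetoes that cost one pebble each. Checking a computation with separate states for separate tape cells goes back to Kozen \cite{Koz77}, and our space bound uses representative families in the sense of Monien \cite{Mon85}.
\medskip

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:tools} two tools shared by the reductions. We prove the main theorem in Section~\ref{sec:main} and treat small widths in Section~\ref{sec:small}. Section~\ref{sec:limits} shows that the gap cannot be widened further, and Section~\ref{sec:omega} deals with infinite words.

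\section{Definitions}\label{sec:def}

We write $[i,j]$ for the set of integers between $i$ and $j$, and $Q^{\leq k}$ for the set of subsets of $Q$ with at most $k$ elements. Logarithms are in base $2$. Running times refer to deterministic multitape Turing machines.

\subsection{Automata and width}

An NFA is a tuple $\A=(Q,\Sigma,q_0,\Delta,F)$ with $\Delta\colon Q\times\Sigma\to 2^Q$. We extend $\Delta$ to sets of states by union. We denote by $n$ the number of states and by $|\A|$ the length of the description of $\A$. The NFA is a \emph{safety} NFA if $F=Q$, and it is \emph{universal} if $L(\A)=\Sigma^*$.

The \emph{width game} $\Gw(\A,k)$ starts from $X_0=\{q_0\}$. In round $i\geq1$, Player 1 picks a letter $a_i$, and Player 0 picks a set $X_i\subseteq\Delta(X_{i-1},a_i)$ with $|X_i|\leq k$. We say that the states of $X_i$ carry \emph{pebbles}. Player 0 wins if $X_i$ meets $F$ whenever $a_1\dots a_i\in L(\A)$. For a universal safety NFA, this just means that no $X_i$ is empty.

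\begin{defi}[\cite{KM19}]
The \emph{width} of $\A$, written $\w(\A)$, is the least $k\geq1$ such that Player 0 wins $\Gw(\A,k)$. The automaton is \emph{GFG} if its width is $1$. The \emph{width problem} asks, given $\A$ and $k$, whether $\w(\A)\leq k$.
\end{defi}

The width is at most $n$, and the width problem for NFAs can be solved in time $n^{O(k)}|\Sigma|^{O(1)}$ \cite[Section 3]{KM19}.

\begin{defi}
Let $k,k'$ be functions of $n$. The problem $\Gap(k,k')$ takes an $n$-state NFA $\A$, with $k(n)<k'(n)$, such that either $\w(\A)\leq k(n)$ or $\w(\A)\geq k'(n)$. It asks which of the two holds.
\end{defi}

A reduction to $\Gap(k,k')$ must produce automata that satisfy this promise.

\subsection{Machines}

Our \emph{machines} have finitely many control states and a circular tape of $S$ bits. The cells are numbered by $\Z_S$ \emph{relative to the head}, so the scanned cell is always cell $0$. A \emph{configuration} consists of a control state and a map $\Z_S\to\{0,1\}$.

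An \emph{instruction} is a tuple $\gamma=(p,u,u',\mu,p')$, where $p,p'$ are control states, $u,u'$ are binary words of the same length, and $\mu\in\{-1,0,1\}$. It is \emph{enabled} in a configuration $\kappa$ if the control state is $p$ and the cells $0,\dots,|u|-1$ spell $u$. It then replaces $u$ by $u'$, moves the head by $\mu$, and enters $p'$. The resulting \emph{successor} of $\kappa$ is written $\kappa\gamma$. An ordinary Turing machine is the case where $|u|=1$ in all instructions.

In an \emph{alternating} machine, every control state is existential or universal. The set of \emph{accepting} configurations is the least set containing every existential configuration with some accepting successor, and every universal configuration with only accepting successors. The \emph{height} of an accepting configuration is the stage at which it enters this least fixed point.

Every language $L\in\DT(2^{O(N)})$ is recognised by an alternating Turing machine in linear space \cite{CKS81}. By merging tapes, encoding symbols in binary and inserting dummy steps, we obtain the following normal form.

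\begin{lem}\label{lem:atm}
For $L\in\DT(2^{O(N)})$ there are an ordinary alternating machine $\M$, a constant $C_0$, and a polynomial-time map $x\mapsto\tilde x\in\{0,1\}^{C_0|x|}$ such that:
\begin{itemize}
\item existential and universal states strictly alternate, the initial state is existential, and at most two instructions are enabled in any configuration;
\item when $\M$ is started on a tape $\tilde x0\dots0$, its head never leaves $\tilde x$, and the initial configuration is accepting if and only if $x\in L$.
\end{itemize}
\end{lem}

The class $\DT(2^{O(N)})$ is closed under complement and contains EXPTIME-complete languages. By the time hierarchy theorem \cite{HS65}, it also contains a language that cannot be decided in time $O(2^N)$.

\section{Two tools}\label{sec:tools}

\subsection{Following a machine with pebbles}\label{sec:facts}

Consider a machine whose tape has $S=kb$ cells. We split the tape into the $k$ residue classes modulo $k$, each of which has $b$ cells. A \emph{fact} is either a control state or a map from one residue class to $\{0,1\}$. For a fixed set of control states there are $O(k2^b)$ facts. A configuration $\kappa$ is described by a set $\fs{\kappa}$ of $k+1$ facts: its control state, and the restrictions of its tape to the $k$ classes.

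Let $\gamma=(p,u,u',\mu,p')$. A fact $f$ \emph{contradicts} $(p,u)$, or $\gamma$, if it is a control state other than $p$, or if it disagrees with $u$ on one of the cells $0,\dots,|u|-1$. Otherwise we define a fact $f\gamma$ as follows. If $f=p$, then $f\gamma=p'$. If $f$ is a map, we overwrite its values on the cells $0,\dots,|u|-1$ that belong to its domain according to $u'$, and then rename each cell $i$ to $i-\mu$. The new domain is again a residue class. The definitions give the following at once.

\begin{lem}\label{lem:facts}
An instruction $\gamma$ is enabled in $\kappa$ if and only if no fact of $\fs{\kappa}$ contradicts it. In that case $\fs{\kappa\gamma}=\{f\gamma\mid f\in\fs{\kappa}\}$.
\end{lem}

Facts will be states of our automata, and a contradicted fact will move to an accepting sink. With $k+1$ pebbles, Player 0 can thus force Player 1 to respect the rules of the machine.

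\subsection{Reduction to two letters}

We cannot afford to multiply the number of states by a constant. We therefore use an encoding of the alphabet that costs nothing for states that ignore the input. Given an ordering $a_0,\dots,a_g$ of the letters, the \emph{depth} $e(q)$ of a state $q$ is the least $i$ such that $\Delta(q,a_i)=\Delta(q,a_{i+1})=\dots=\Delta(q,a_g)$.

\begin{lem}\label{lem:binary}
From a universal safety NFA $\A$ one can build, in polynomial time, a universal safety NFA on $\{0,1\}$ with the same width and with $\sum_{q\in Q}(e(q)+1)$ states.
\end{lem}

\begin{proof}
The states are the pairs $(q,i)$ with $i\in[0,e(q)]$, and the initial state is $(q_0,0)$. The transitions are
\[
(q,i)\trans{0}(q,\min(i+1,e(q)))
\qquad\text{and}\qquad
(q,i)\trans{1}(q',0)\quad\text{for }q'\in\Delta(q,a_i).
\]
The word $0^j1$ leads from $(q,0)$ exactly to $\Delta(q,a_{\min(j,g)})\times\{0\}$. Every binary word is a sequence of such blocks followed by zeros, and every state can read $0$. So the new automaton is universal.

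Given a winning strategy on $\A$, Player 0 keeps all her pebbles on the letter $0$, and at the end of a block $0^j1$ she answers as she would to $a_{\min(j,g)}$. Conversely, given a winning strategy on the new automaton, she answers $a_j$ with the set she would reach after $0^j1$. In both directions the number of pebbles is respected and her set is never empty.
\end{proof}

\section{Hardness of approximating the width}\label{sec:main}

This section proves our main result.

\begin{thm}\label{thm:main}
For all $\alpha,\beta\in(0,1)$, the problem $\Gap(n^\alpha,\,n-n^\beta)$ is EXPTIME-complete. Moreover, there is $c>0$ such that it cannot be solved in time $O(n^{cn^\alpha})$ if $\alpha<\beta$, nor in time $O(2^{cn^\alpha})$ if $\alpha=\beta$. The lower bounds hold for universal safety NFAs on two letters.
\end{thm}

Membership in EXPTIME follows from that of the width problem. The lower bounds come from the following reduction.

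\begin{prop}\label{prop:main}
Let $L\in\DT(2^{O(N)})$ and $\lambda\geq1$. There is a constant $C\geq1$ with the following property. Given a word $x$ of sufficiently large length $N$, and integers $\ell,b$ with $\log N\leq\ell\leq\lambda\log N$ and $1\leq b\leq\log N$, one can build in time $N^{O(1)}$ a universal safety NFA $\A$ on two letters such that
\begin{itemize}
\item the number $n$ of states satisfies $2^\ell\leq n\leq 2^\ell+C2^bN/b$;
\item if $x\notin L$, then $\w(\A)\leq CN/b$;
\item if $x\in L$, then $\w(\A)\geq2^\ell$.
\end{itemize}
\end{prop}

We fix $L,\lambda,x,\ell,b$ as in the proposition, and put $m=2^\ell$. Constants hidden in $O(\cdot)$ depend only on $L$ and $\lambda$.

\subsection{Intuitive account of the construction}

The natural way to simulate a game is to let the non-determinism of the automaton represent the choices of Player 0. With twice as many pebbles, however, she can follow two alternatives at once. This is the obstacle to a large gap.

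We therefore give her a different role. Player 1 has to run an interactive proof of $x\in L$, and he chooses the challenges of the verifier himself, among $m$ possible values. Player 0 can only \emph{veto} some of these values, at the cost of one pebble each. If $x\notin L$, very few challenges help Player 1 in any given round, and she vetoes them all. If $x\in L$, every challenge suits him, and she needs $m$ pebbles to stop him. The memory of the verifier does not grow much with $m$, so almost all states of the automaton will be used for vetoes.

\subsection{The veto game}

Let $\M$ be the machine of Lemma~\ref{lem:atm}, with a tape of $C_0N$ cells. Let $D$ be the power of two with $\sqrt N\leq D<2\sqrt N$, and let $H=[0,D-1]$. Cutting their binary descriptions into blocks of $\log D$ bits, we view the configurations of $\M$ as elements of $H^s$, where $s=O(N/\log N)$. Elements of $H^s$ that describe no configuration have no successor. Let $h_x\in H^s$ be the initial configuration on $x$.

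Let $\F$ be a field of prime order between $m$ and $2m$. We regard $H$ and $[0,m-1]$ as subsets of $\F$. For $a\in H$, let $\Lambda_a$ be the polynomial of degree less than $D$ that is $1$ on $a$ and $0$ on $H\setminus\{a\}$. For $v,y\in\F^s$, put
\[
E(v,y)=\sum_{\substack{h,h'\in H^s\\ h'\text{ successor of }h}}\ \prod_{i=1}^s\Lambda_{h_i}(v_i)\Lambda_{h'_i}(y_i).
\]
On $H^s\times H^s$, this is the indicator function of the successor relation. Let $\theta(z)=(z-1)(z-2)/2$, so that $\theta(0)=1$ and $\theta(1)=\theta(2)=0$. We define polynomials $G_t$ in $s$ variables by
\[
G_0=0,\qquad G_{t+1}(v)=\sum_{h\in H^s}E(v,h)\,\theta(G_t(h)).
\]
The polynomial $E$, and hence every $G_t$, has degree less than $D$ in each variable. Put $T=2D^s$.

\begin{lem}\label{lem:G}
If $x\in L$, then $G_T(h_x)\in\{1,2\}$. Otherwise $G_T(h_x)=0$.
\end{lem}

\begin{proof}
By induction on $t$, for $h\in H^s$ the value $G_{t+1}(h)$ is the number of successors $h'$ of $h$ with $G_t(h')=0$, and so it lies in $\{0,1,2\}$. Let $W_t$ be the set of existential configurations on which $G_{2t}$ is non-zero. Then $W_0=\emptyset$, and an existential configuration is in $W_{t+1}$ if and only if it has a successor all of whose successors are in $W_t$. Thus $(W_t)$ increases to the set of accepting existential configurations, and it reaches this limit after at most $D^s$ steps.
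\end{proof}

Put $d=3D$. In the \emph{veto game}, a referee stores a triple $(t,v,c)$, which stands for the claim $G_t(v)=c$. Initially $t=T$, $v=h_x$, and Player 1 chooses $c\in\{1,2\}$. While $t>0$, the following \emph{pass} is played.
\begin{enumerate}
\item For $i=1,\dots,s$:
\begin{itemize}
\item Player 1 gives a univariate polynomial $g$ over $\F$ of degree at most $d$;
\item the referee checks that $\sum_{a\in H}g(a)=c$;
\item Player 0 vetoes some elements of $[0,m-1]$, and Player 1 picks a \emph{challenge} $\rho_i\in[0,m-1]$ that is not vetoed;
\item the referee sets $c:=g(\rho_i)$.
\end{itemize}
\item Let $\rho=(\rho_1,\dots,\rho_s)$. Player 1 gives $c'\in\F$. The referee checks that $c=E(v,\rho)\,\theta(c')$, and sets $(t,v,c):=(t-1,\rho,c')$.
\end{enumerate}
When $t=0$, the referee checks that $c=0$.

\begin{lem}\label{lem:veto}
If $x\in L$, Player 1 can pass all the checks, whatever the challenges are. If $x\notin L$, Player 0 can ensure that some check fails, while vetoing at most $d$ values each time.
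\end{lem}

\begin{proof}
Consider a pass, with its values of $t$ and $v$. The polynomial $\Phi(y)=E(v,y)\,\theta(G_{t-1}(y))$ has degree at most $d$ in each variable. For $i\in[0,s]$, let
\[
\Phi_i(y_1,\dots,y_i)=\sum_{h\in H^{s-i}}\Phi(y_1,\dots,y_i,h).
\]
Then $\Phi_0=G_t(v)$ and $\Phi_s=\Phi$. Call $c$ \emph{correct} if it equals $G_t(v)$ between passes, or $\Phi_i(\rho_1,\dots,\rho_i)$ after the $i$-th challenge of a pass. At step $i$, let $g^*(X)=\Phi_i(\rho_1,\dots,\rho_{i-1},X)$. This polynomial has degree at most $d$. The sum $\sum_{a\in H}g^*(a)$ is the correct value of $c$ before the step, and $g^*(\rho_i)$ is the correct value after it.

If $x\in L$, Player 1 can start with a correct $c$ by Lemma~\ref{lem:G}. He always gives $g=g^*$ and $c'=G_{t-1}(\rho)$. Then $c$ remains correct for all challenges, and every check succeeds.

If $x\notin L$, the initial $c$ is incorrect. Suppose that $c$ is incorrect before step $i$ and that $g$ passes the check. Then $g\neq g^*$, so $g$ and $g^*$ agree on at most $d$ points. Player 0 vetoes these points, and $c$ is still incorrect after the step. At the end of the pass, $c\neq\Phi(\rho)$, so a value $c'$ that passes the check differs from $G_{t-1}(\rho)$. Hence, unless a check fails earlier, the game ends with $c\neq G_0(v)=0$, and the last check fails.
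\end{proof}

\subsection{The machine $\V$}

The referee needs only $O(N)$ bits of memory. The counter $t$ has $O(s\log D)=O(N)$ bits. The data $v,\rho,g,c,c'$ consist of $O(s+D)$ field elements of $O(\log N)$ bits each, and $(s+D)\log N=O(N)$. The value $E(v,\rho)$ is computed from its definition, by enumerating the pairs $(h,h')$. This takes exponential time, which does not matter, and space $O(N)$.

We can therefore implement the referee by a non-deterministic machine $\V$ that uses $S=O(N)$ cells. Its initial configuration $\kin$ holds $h_x$ and the parameters $\ell,|\F|,D,s$. It guesses the data of Player 1 bit by bit. A failed check leads to a configuration where no instruction is enabled. If all checks succeed, $\V$ enters a state $\kw{end}$, whose only instruction is $\kw{halt}=(\kw{end},\epsilon,\epsilon,0,\kw{end})$. Here $\epsilon$ is the empty word.

To obtain a challenge, $\V$ writes $0$ in $\ell$ consecutive cells, places its head on the first of them, and enters a state $\kw{pre}$. The only instructions available in $\kw{pre}$ and in a further state $\kw{cnt}$ are
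\begin{align*}
\kw{ask}&=(\kw{pre},\epsilon,\epsilon,0,\kw{cnt}),\\
\kw{inc}_j&=(\kw{cnt},1^j0,0^j1,0,\kw{cnt})\qquad\text{for }j\in[0,\ell-1],\\
\kw{stop}&=(\kw{cnt},\epsilon,\epsilon,0,\kw{post}).
\end{align*}
The instructions $\kw{inc}_j$ increment an $\ell$-bit counter, and none of them is enabled when it holds $m-1$. From $\kw{post}$, the machine resumes the game, using the counter as the challenge. So a challenge $\rho\in[0,m-1]$ corresponds to $\kw{ask}$, followed by exactly $\rho$ increments, followed by $\kw{stop}$.

The control states of $\V$, and its instructions other than the increments, do not depend on $x$ or $\ell$. We put $k=\lceil S/b\rceil=O(N/b)$, run $\V$ on a tape of $kb$ cells, and use the facts of Section~\ref{sec:facts}.

\subsection{The automaton $\B$}

The letters of $\B$ are the instructions of $\V$. Its states are an initial state $q_0$, a sink $\top$, the facts, and a path of $m$ states $z_0,\dots,z_{m-1}$. All states are accepting. The transitions are listed below, where $\gamma$ ranges over all letters and $f$ over all facts.

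\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|p{.53\textwidth}p{.39\textwidth}|}
\hline
$q_0\trans{\gamma}f$ if $f\in\fs{\kin}$ & the first letter only starts $\V$\\ \hline
$f\trans{\gamma}f\gamma$ if $f$ does not contradict $\gamma$ and $\gamma\neq\kw{halt}$ & facts follow $\V$ until it halts\\ \hline
$f\trans{\gamma}\top$ if $f$ contradicts $\gamma$ & punishes an illegal instruction\\ \hline
$\kw{pre}\trans{\kw{ask}}z_j$ for $j\in[0,m-1]$ & a pebble on $z_j$ vetoes $j$\\ \hline
$z_j\trans{\gamma}z_{j-1}$ for $j\in[1,m-1]$ & vetoes count down\\ \hline
$z_0\trans{\kw{stop}}\top$ & punishes a vetoed challenge\\ \hline
$\top\trans{\gamma}\top$ & accepting sink\\ \hline
\end{tabular}
\end{center}

\begin{lem}
$\B$ is a universal safety NFA.
\end{lem}

\begin{proof}
Take a non-empty word, and let $w$ be what follows its first letter. Let $u$ be the longest prefix of $w$ that is an execution of $\V$ from $\kin$ and does not contain $\kw{stop}$. It does not contain $\kw{halt}$ either, since $\kw{end}$ cannot be reached without a challenge. By Lemma~\ref{lem:facts}, all facts of the current configuration are reachable after $u$. If $u=w$, we are done.

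Otherwise, let $\gamma$ be the next letter. If $\gamma$ is not enabled, some fact leads to $\top$. If it is enabled, then $\gamma=\kw{stop}$, and $u$ ends with $\kw{ask}$ followed by $\rho<m$ increments. The run through $\kw{pre},z_\rho,\dots,z_0$ then reaches $\top$.
\end{proof}

\subsection{Proof of correctness}

\noindent\underline{$x\notin L\ \Longrightarrow\ \w(\B)\leq k+1+d$.}
\smallskip

After the first letter, Player 0 keeps pebbles on $\fs{\kappa}$, where $\kappa$ is the current configuration of $\V$. When an enabled $\kw{ask}$ is played, she also puts a pebble on $z_\rho$ for each of the at most $d$ values $\rho$ vetoed by the strategy of Lemma~\ref{lem:veto}. She moves these pebbles down the path during the increments, and discards those that remain after $\kw{stop}$.

If Player 1 plays an instruction that is not enabled, she can move to $\{\top\}$ by Lemma~\ref{lem:facts}. If he plays $\kw{stop}$ on a vetoed challenge, she has a pebble on $z_0$ and can again move to $\{\top\}$. She then stays there forever. As long as neither happens, the letters describe a play of the veto game in which she follows Lemma~\ref{lem:veto}. So $\kw{end}$ is never reached, $\kw{halt}$ is never enabled, and her pebbles on $\fs{\kappa}$ survive. Her set is never empty.
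\medskip

\noindent\underline{$x\in L\ \Longrightarrow\ \w(\B)\geq m$.}
\smallskip

We give a winning strategy for Player 1 in $\Gw(\B,m-1)$. After an arbitrary first letter, he plays an execution of $\V$ that follows his strategy from Lemma~\ref{lem:veto}. He maintains the invariant that all pebbles lie in $\fs{\kappa}\cup\{z_0,\dots,z_{m-1}\}$, where $\kappa$ is the current configuration.

It remains to choose the challenges. After $\kw{ask}$ there are at most $m-1$ pebbles, so some $z_\rho$ has none. Player 1 plays $\rho$ increments. On an increment, $z_j$ can only be entered from $z_{j+1}$, so $z_{\rho-i}$ has no pebble after $i$ increments. He then plays $\kw{stop}$ while $z_0$ has no pebble. All his instructions are enabled, so no pebble reaches $\top$ and the invariant is preserved.

By Lemma~\ref{lem:veto}, the execution reaches $\kw{end}$. Player 1 now plays $\kw{halt}$ $m$ times. The first occurrence removes the pebbles on facts, and the $m$ letters together empty the path. No pebble is left, so he wins.

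\begin{proof}[Proof of Proposition~\ref{prop:main}]
We have $k+1+d=O(N/b)$, so $\B$ satisfies the two bounds on the width. Order its letters so that the increments come last, and let $\A$ be given by Lemma~\ref{lem:binary}.

The states $z_1,\dots,z_{m-1}$ have depth $0$. At most $\ell2^b$ facts concern one of the cells $0,\dots,\ell-1$, and these have depth $O(\ell)$. Each of the remaining $O(k2^b)$ states has the same transitions on all increments, and so has depth $O(1)$. Hence $\A$ has between $m$ and $m+O((k+\ell^2)2^b)=m+O(2^bN/b)$ states. Since $m\leq N^\lambda$ and $2^b\leq N$, the construction, including the search for the prime $|\F|$, takes polynomial time.
\end{proof}

\subsection{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\beta<\alpha$, hardness follows from the case where both exponents equal $\beta$. So assume $\alpha\leq\beta$. Let $L\in\DT(2^{O(N)})$, and let $C$ be given by Proposition~\ref{prop:main} for $\lambda=2/\alpha$. For an input of length $N$, put
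\[
b=\max\bigl(1,\lfloor(\beta-\alpha)\log N\rfloor\bigr),
\]
and let $\ell$ be the least integer with $2^{\alpha\ell}\geq2CN/b$. For large $N$ we have $\log N\leq\ell\leq\lambda\log N$, and therefore $b-1\leq(\beta-\alpha)\ell$. The automaton $\A$ of the proposition satisfies
\[
n-2^\ell\leq\frac{2CN}{b}\,2^{b-1}\leq2^{\beta\ell}\leq n^\beta .
\]
If $x\notin L$, its width is at most $CN/b\leq2^{\alpha\ell}\leq n^\alpha$. If $x\in L$, its width is at least $2^\ell\geq n-n^\beta$. Choosing $L$ to be EXPTIME-complete proves hardness.

Now choose $L$ not decidable in time $O(2^N)$. Since $n\leq2^{\ell+1}$, the minimality of $\ell$ gives $n^\alpha=O(N/b)$. Thus $n^\alpha=O(N)$, and $n^\alpha\log n=O(N)$ if $\alpha<\beta$. For small enough $c$, an algorithm with the stated running time would decide $L$ in time $O(2^N)$.
\end{proof}

\begin{cor}
Let $\varepsilon\in(0,1)$. It is EXPTIME-hard to compute a number between $\w(\A)$ and $n^{1-\varepsilon}\w(\A)$. It is also EXPTIME-hard to compute $\w(\A)$ up to an additive error of $n/2-n^\varepsilon$.
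\end{cor}

\begin{proof}
For large $n$, either estimate solves $\Gap(n^{\varepsilon/2},\,n-n^{\varepsilon/2})$.
\end{proof}

\begin{rem}
A universal NFA has width at most $k$ if and only if it simulates the one-state universal automaton with $k$ pebbles \cite[Corollary 5.5]{KM19}. So Theorem~\ref{thm:main} and Theorem~\ref{thm:fixed} below also apply to the least number of pebbles needed in a multipebble simulation, even when language inclusion is known to hold.
\end{rem}

\section{Small widths}\label{sec:small}

In the previous reduction, Player 0 needs enough pebbles to store the polynomial $g$, so it says nothing about constant widths. A different construction covers these, with a somewhat smaller gap.

\begin{thm}\label{thm:fixed}
For every $\varepsilon\in(0,1/2)$ there are $c>0$ and $k_0$ such that, for every fixed $k\geq k_0$, the problem $\Gap(k,n^{1-\varepsilon})$ cannot be solved in time $O(n^{ck})$, even for universal safety NFAs on two letters.

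The same holds for every non-decreasing positive integer function $k(n)$ that is computable in time $O(n)$ and satisfies $k(2n)\leq2k(n)$ and $k_0\leq k(n)\leq n^{\varepsilon/2}$ for large $n$.
\end{thm}

This time we let Player 0 follow several alternatives, but Player 1 stores them in separate \emph{slots} and refutes them one at a time. He can do so as long as some slot is free.

\begin{prop}\label{prop:fixed}
Let $L\in\DT(2^{O(N)})$. There is a constant $C$ with the following property. Given a word $x$ of length $N$ and integers $k,b\geq1$ and $m\geq2$ with $kb\geq CN$, one can build in time $(mk2^b)^{O(1)}$ a universal safety NFA on two letters with at most $Cmk2^b$ states, whose width is at most $k+1$ if $x\notin L$, and at least $m$ if $x\in L$.
\end{prop}

\subsection{The automaton $\C$}

Run the machine $\M$ of Lemma~\ref{lem:atm} on a tape of $kb\geq C_0N$ cells, and let $\kin$ now denote its initial configuration on $x$. A \emph{step} is a triple $(p,a,\Gamma)$, where $p$ is a control state, $a$ is a bit, and $\Gamma=(\gamma_0,\dots,\gamma_{e-1})$ is a list of instructions beginning with $(p,a)$. If $p$ is existential, $\Gamma$ consists of any one such instruction. If $p$ is universal, it consists of all of them, so $e\leq2$. The step \emph{fits} a configuration if $p$ is its control state and $a$ its scanned bit.

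The letters of $\C$ are the steps and two further letters $\kw{rot}$ and $\kw{test}$. The states are $q_0$, $\top$, and, for each $j\in\Z_m$, a state $y_j$ and the pairs $(f,j)$ with $f$ a fact. These pairs form \emph{slot} $j$. All states are accepting.

On every letter, $\top$ loops, and $q_0$ goes to all the $y_j$ and to all of $\fs{\kin}\times\{0\}$. The other transitions are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{.15\textwidth}p{.77\textwidth}|}
\hline
$\kw{rot}$ & $y_j\to y_{j+1}$ and $(f,j)\to(f,j+1)$.\\ \hline
$\kw{test}$ & $y_0\to\top$ and $(f,j)\to(f,j)$. The other $y_j$ have no transition.\\ \hline
$(p,a,\Gamma)$ & $y_j\to y_j$ for all $j$, and $(f,j)\to(f,j)$ for $j\neq0$.\newline
$(f,0)\to\top$ if $f$ contradicts $(p,a)$.\newline
Otherwise, $(f,0)\to(f\gamma_i,i)$ for each $\gamma_i$ in $\Gamma$.\\ \hline
\end{tabular}
\end{center}

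The states $y_j$ make $\C$ universal. Indeed, the $m$ runs through them survive until the first $\kw{test}$ after the initial letter, and one of them is in $y_0$ at that moment.

\subsection{Proof of correctness}

\noindent\underline{$x\notin L\ \Longrightarrow\ \w(\C)\leq k+1$.}
\smallskip

Player 0 keeps her pebbles on a set $\fs{\kappa}\times\{j\}$ with $\kappa$ not accepting, starting with $\fs{\kin}\times\{0\}$. The configuration $\kappa$ changes only when a step is played while $j=0$. If this step does not fit $\kappa$, she moves to $\{\top\}$. If it fits, then some $\kappa\gamma_i$ is not accepting, whether $\kappa$ is existential or universal. She moves to $\fs{\kappa\gamma_i}\times\{i\}$, which is possible by Lemma~\ref{lem:facts}. Her set is never empty.
\medskip

\noindent\underline{$x\in L\ \Longrightarrow\ \w(\C)\geq m$.}
\smallskip

We give a winning strategy for Player 1 in $\Gw(\C,m-1)$. After the first letter, some $y_j$ has no pebble. He rotates this position to $y_0$ and plays $\kw{test}$. All remaining pebbles are now in the slots.

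From then on, he attaches to each occupied slot $j$ an accepting configuration $\kappa_j$, such that the pebbles of that slot lie in $\fs{\kappa_j}\times\{j\}$. Initially at most one slot is occupied, and he attaches $\kin$ to it. Attached configurations follow their slots under $\kw{rot}$, and are forgotten when the slot becomes empty.

At most $m-1$ slots are occupied. So, while pebbles remain, there is an occupied slot $j$ such that slot $j+1$ is empty. Let $\kappa=\kappa_j$. Player 1 rotates these two slots to positions $0$ and $1$. He then plays a step that fits $\kappa$ and whose instructions all lead to accepting configurations of smaller height. Such a step exists because $\kappa$ is accepting. No pebble reaches $\top$. The pebbles coming from slot $0$ lie in the sets $\fs{\kappa\gamma_i}\times\{i\}$, and slot $1$ was empty, so the invariant is preserved.

The configuration $\kappa$ has been replaced by at most two configurations of smaller height. Hence the sum of $3^{\mathrm{height}(\kappa_j)}$ over the occupied slots has decreased. Eventually no pebble is left, and Player 1 wins.
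\medskip

The alphabet of $\C$ has constant size, and $\C$ has $O(mk2^b)$ states. Lemma~\ref{lem:binary} therefore completes the proof of Proposition~\ref{prop:fixed}.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $L\in\DT(2^{O(N)})$ not decidable in time $O(2^N)$, and let $C$ be given by Proposition~\ref{prop:fixed}. Put $b(n)=\lfloor(\varepsilon/4)\log n\rfloor$. Given $x$ of large length $N$, let $n$ be the least power of two with $(k(n)-1)\,b(n)\geq CN$.

Apply the proposition with the parameters $k(n)-1$, $b(n)$ and $m=\lceil n^{1-\varepsilon}\rceil$. The automaton has at most $2Cn^{1-\varepsilon/4}\leq n$ states, and we add isolated states to have exactly $n$. This gives an instance of $\Gap(k,n^{1-\varepsilon})$ whose answer determines whether $x\in L$. It is built in time $O(n^a)$, for a constant $a$ that does not depend on the function $k$.

Put $c=\varepsilon/(32C)$ and $k_0=\max(2,\lceil a/c\rceil)$. For large $n$ we have $k(n/2)-1\geq k(n)/4$ and $b(n/2)\geq(\varepsilon/8)\log n$. By minimality of $n$, it follows that $c\,k(n)\log n<N$. An algorithm running in time $O(n^{ck(n)})$ would thus decide $L$ in time $O(n^a+n^{ck(n)})=O(2^N)$, a contradiction.
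\end{proof}

\section{Limits of the gap}\label{sec:limits}

The lower margin in Theorem~\ref{thm:main} is limited by the $n^{O(k)}$ algorithm. The following result limits the upper margin.

\begin{thm}\label{thm:space}
Given an NFA $\A$ and integers $k\geq1$ and $r\geq0$ with $k<n-r$, one can distinguish $\w(\A)\leq k$ from $\w(\A)\geq n-r$ in deterministic space $\binom{k+r}{k}\,|\A|^{O(1)}$.
\end{thm}

We use the skew version of Bollob\'as's inequality on pairs of sets.

\begin{thm}[Frankl \cite{Fra82}]\label{thm:frankl}
Let $Y_1,\dots,Y_t$ be sets of size at most $k$, and $R_1,\dots,R_t$ sets of size at most $r$. If $Y_i\cap R_i=\emptyset$ for all $i$, and $Y_i\cap R_j\neq\emptyset$ for all $i<j$, then $t\leq\binom{k+r}{k}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For $X\subseteq Q$, let $L(X)$ be the set of words accepted from some state of $X$. Say that $Y$ \emph{represents} $X$ if $Y\subseteq X$ and $L(Y)=L(X)$. This relation is transitive. Since $L(\Delta(X,a))=a^{-1}L(X)$, it is also preserved by $\Delta(\cdot,a)$.

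A list $\mathcal L$ of elements of $Q^{\leq k}$ defines a strategy for Player 0 in $\Gw(\A,n-r-1)$. From $X$, on the letter $a$, let $Z=\Delta(X,a)$. If $|Z|<n-r$, she moves to $Z$. Otherwise she moves to the first set of $\mathcal L$ that represents $Z$, and the strategy \emph{fails} if there is none.

If the strategy never fails, the position $X$ reached after a word $u$ satisfies $L(X)=u^{-1}L(\A)$. The strategy is then winning, and $\w(\A)<n-r$. Whether it can fail is a reachability question in a graph on the subsets of $Q$. Given access to $\mathcal L$, the edges of this graph can be computed in polynomial space, as equivalence of NFAs is in PSPACE. By Savitch's theorem, reachability takes polynomial space as well.

The algorithm tries all lists of length at most $\binom{k+r}{k}$, and answers $\w(\A)\leq k$ if one of them never fails. It remains to show that such a list exists when $\w(\A)\leq k$.

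Fix a winning strategy in $\Gw(\A,k)$, and let $\mathcal W$ be the set of positions that it reaches. If it reaches $Y$ after $u$, then $L(Y)=u^{-1}L(\A)$. Indeed, the states of $Y$ are reachable by $u$; and if $uv\in L(\A)$, continuing the play with $v$ produces an accepting state reachable from $Y$ by $v$. So for every $Y\in\mathcal W$ and every letter $a$, some member of $\mathcal W$ represents $\Delta(Y,a)$.

Call a set \emph{good} if a member of $\mathcal W$ represents it. Members of $\mathcal W$, including $\{q_0\}$, are good, and $\Delta(X,a)$ is good whenever $X$ is. Hence a list of members of $\mathcal W$ never fails if it contains a representative of every good set of size at least $n-r$.

Enumerate these large good sets so that $Z$ comes before $Z'$ whenever $L(Z')\subsetneq L(Z)$. Each time the current set has no representative in the list, append one from $\mathcal W$. Let $Y_1,\dots,Y_t$ be the resulting list, let $Z_i$ be the set for which $Y_i$ was appended, and let $R_i=Q\setminus Z_i$. Then $|R_i|\leq r$ and $Y_i\cap R_i=\emptyset$.

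Suppose that $i<j$ and $Y_i\subseteq Z_j$. Then $L(Z_i)=L(Y_i)\subseteq L(Z_j)$, and the order of enumeration forces equality. So $Y_i$ represents $Z_j$, which contradicts the choice of $Z_j$. Thus $Y_i\cap R_j\neq\emptyset$ for all $i<j$, and Theorem~\ref{thm:frankl} gives $t\leq\binom{k+r}{k}$.
\end{proof}

\begin{cor}
Let $k,r$ be integer functions of $n$, computable in time polynomial in $n$.
\begin{itemize}
\item If $k(n)=n^{o(1)}$, then $\Gap(k,n-r)$ is not EXPTIME-hard.
\item If $r(n)=n^{o(1)}$, then $\Gap(k,n-r)$ is not EXPTIME-hard, unless $\mathrm{EXPTIME}\subseteq\mathrm{DSPACE}(2^{N^\delta})$ for every $\delta>0$. If $r$ is constant, the problem is in PSPACE.
\end{itemize}
\end{cor}

\begin{proof}
A polynomial reduction maps inputs of length $N$ to automata of size $N^{O(1)}$. In the first case, hardness would place EXPTIME in time $2^{N^{o(1)}}$, contradicting the time hierarchy theorem. In the second case, apply Theorem~\ref{thm:space} with $\binom{k+r}{k}\leq n^r$.
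\end{proof}

\begin{rem}
For $k=n^\alpha$ and $r=n^\beta$ with $\alpha\leq\beta$, both time bounds of Theorem~\ref{thm:main} have the form $\binom{k+r}{k}^{\Omega(1)}$. The same quantity thus governs the lower bound on time and the upper bound on space.
\end{rem}

\section{Infinite words}\label{sec:omega}

For an automaton on infinite words, the game $\Gw(\A,k)$ has the same moves as before. A play \emph{contains} a run $q_0q_1\dots$ on its word if $q_i\in X_i$ for all $i$. Player 0 wins if the play contains an accepting run whenever its word is in $L(\A)$. Width and GFG automata are then defined as before.

\begin{thm}\label{thm:omega}
The width problem is EXPTIME-complete for B\"uchi, parity, Rabin and Streett automata. For B\"uchi automata, and for parity automata with a fixed number of ranks, it can be solved in time $n^{O(k)}|\Sigma|^{O(1)}$. The lower bounds of Theorems~\ref{thm:main} and~\ref{thm:fixed} hold for all these classes.
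\end{thm}

We recall three results.
\begin{itemize}
\item A B\"uchi automaton with $t$ states has an equivalent deterministic parity automaton with $t^{O(t)}$ states and $O(t)$ ranks. The same holds for a Streett automaton with $t'$ states and $e$ pairs, with $t=t'(e+1)$. The construction takes time polynomial in $t^t$ and in the size of the alphabet \cite{Pit07}.
\item A complete parity automaton is GFG if and only if Eve wins its \emph{2-token game} \cite{LP25}. In each round of this game, introduced in \cite{BK18}, Adam picks a letter, Eve extends one run, and Adam extends two runs. Eve wins if her run is accepting or both of Adam's runs are rejecting.
\item A Muller game with $V$ positions and $c$ colours can be solved in time $O((c^cV)^5)$ \cite{CJK17}.
\end{itemize}

\begin{lem}\label{lem:gfg}
Whether a complete parity automaton $\mathcal P$ with $c\geq2$ ranks is GFG can be decided in time $(c^c|\mathcal P|)^{O(1)}$.
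\end{lem}

\begin{proof}
The 2-token game has $|\mathcal P|^{O(1)}$ positions. The winner of a play depends only on which ranks occur infinitely often in each of the three runs. So it is a Muller game with $3c$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
For the lower bounds, read a universal safety NFA on infinite words, with an acceptance condition that every run satisfies. By K\"onig's lemma, it accepts all infinite words, and a play contains a run if and only if no $X_i$ is empty. So its width is unchanged.

For the upper bounds, we use a variant of the $k$-Safra construction of \cite{KM19}. We may assume $k\leq n$. A \emph{move} is a triple $(X,a,X')$ with $X,X'\in Q^{\leq k}$ and $X'\subseteq\Delta(X,a)$. There are $n^{O(k)}|\Sigma|$ moves. Suppose that $\D$ is a deterministic parity automaton that reads moves, and accepts a play exactly when it contains an accepting run of $\A$.

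Let $\mathcal P$ be the parity automaton on $\Sigma$ whose states are the pairs $(X,\delta)$, with $X\in Q^{\leq k}$ and $\delta$ a state of $\D$. It starts in $\{q_0\}$ and the initial state of $\D$, and inherits its ranks from $\D$. On a letter $a$, it chooses a move $(X,a,X')$, replaces $X$ by $X'$, and feeds the move to $\D$. It is complete, since $X'=\emptyset$ is allowed.

The runs of $\mathcal P$ on a word are the plays of $\Gw(\A,k)$ on that word, and the accepting runs are the plays that contain an accepting run of $\A$. Hence $L(\mathcal P)=L(\A)$, and $\mathcal P$ is GFG if and only if $\w(\A)\leq k$. By Lemma~\ref{lem:gfg}, it remains to build a small $\D$.

In general, we determinise the automaton that has the states and the acceptance condition of $\A$, and goes from $q$ to $q'$ on $(X,a,X')$ when $q'\in\Delta(q,a)\cap X'$. Parity and Rabin conditions are first converted to B\"uchi, with a polynomial blow-up. The resulting $\D$ has exponentially many states and polynomially many ranks, so the whole algorithm runs in exponential time.

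Now let $\A$ be a parity automaton with a fixed number of ranks, which includes the B\"uchi case. Order $Q$, and write $X[i]$ for the $i$-th element of $X$. It suffices to remember the index and the rank of the current state. So we take the parity automaton whose states are the pairs $(i,\varrho)$, with $i\in[1,k]$ and $\varrho$ a rank, and give $(i,\varrho)$ the rank $\varrho$. It starts with index $1$ and the rank of $q_0$. On $(X,a,X')$, it goes from $(i,\varrho)$ to $(j,\varrho')$ when $X'[j]\in\Delta(X[i],a)$ and $X'[j]$ has rank $\varrho'$. Its runs on a play correspond to the runs of $\A$ contained in that play. It has an equivalent B\"uchi automaton with $O(k)$ states, so $\D$ has $k^{O(k)}$ states and $O(k)$ ranks. As $k\leq n$, Lemma~\ref{lem:gfg} gives the bound $n^{O(k)}|\Sigma|^{O(1)}$.
\end{proof}

\section{Conclusion}

Telling whether an automaton has width at most $n^\varepsilon$ or at least $n-n^\varepsilon$ is as hard as computing its width exactly. In the worst case, one therefore cannot predict whether the incremental determinisation of \cite{KM19} will stop early or run almost up to the full powerset construction. The cost $n^{O(k)}$ of testing width $k$ is optimal up to the constant in the exponent, on finite words and for B\"uchi automata, even under a strong promise.

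One case is left open. For constant $k$, our unconditional lower bound has the threshold $n^{1-\varepsilon}$, and we do not know whether it can be raised to $n-n^\varepsilon$, or even to $\Omega(n)$. Our method would require a veto game for computations of length $n^{\Omega(k)}$ with a referee that stores only $O(k\log n)$ bits, and with only $O(k)$ dangerous challenges in each round out of about $n$.

\end{document}
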